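\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\T{\mathcal{T}}
\def\I{\mathbb{I}}
\def\dd{\mathrm{d}}

\title{A short solution of the $L^p$ optimal prediction problem\\ for the last zero of a spectrally negative L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g$ be the last time at which a spectrally negative L\'evy process drifting to infinity is at or below zero, and let $p>1$. Baurdoux and Pedraza (2024) showed that the $L^p$ distance from a stopping time to $g$ is minimised by the first passage over a curve $b$ that depends on the age of the current positive excursion. They characterised $b$ and the value function as the only solution of a system of non-linear integral equations. We give a short proof of their theorem under the same hypotheses, using neither It\^o's formula nor the theory of distributions. The proof also shows that $u^{p-1}W(b(u))$ is non-decreasing, where $W$ is the scale function, so that $b$ is locally Lipschitz.
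\end{abstract}

\tableofcontents

\section{Introduction}

A last passage time marks the moment after which a system never returns to a given set of states, and several applied models use it in this way. In risk theory, the last time at which the surplus of a portfolio is negative is its time of final recovery; \citet{CY} computed its Laplace transform for spectrally negative L\'evy processes. In reliability, \citet{BN} and \citet{PR} take the last crossing of a critical level as the failure time of a device. In credit risk, \citet{EK} use a last passage time of the leverage ratio to describe a firm that can no longer recover.

Such a time cannot be recognised when it occurs, so one looks for a stopping time close to it. For the $L^1$ distance, \citet{DPS} treated the last zero of a Brownian motion with drift, \citet{GH} a last passage time of a transient diffusion, and \citet{BvS} the time of the supremum of a L\'evy process. \citet{BP20} treated
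\[
g=\sup\{t\ge 0: X_t\le 0\}
\]
for a spectrally negative L\'evy process $X$ drifting to infinity, and found that a constant barrier is optimal.

The problem of minimising $\E(|\tau-g|^p)$ for $p>1$, motivated by a question of \citet{Sh}, was solved by \citet{BP24}. The barrier is then a function $b$ of the age $U$ of the current positive excursion (their Theorem 3.3). Their main result (Theorem 4.18) identifies $b$ and the value function $V$ as the unique solution of a system of integral equations. Their proof, the only one we know of, obtains the regularity of $V$ from moment bounds and convergence of stopping times. It then extends the distributional variational inequalities of \citet{LM}, mollifies $V$ and applies It\^o's formula, with a separate argument for compound Poisson processes with drift. The equation at the origin relies on occupation formulae from \citet{BP25}.

We prove both theorems without these tools. There are four steps.
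\begin{enumerate}
\item $V$ is expressed through the $L^p$ distance from a random variable to the set of stopping times. Its continuity follows from the triangle inequality.
\item The mean of $V(U_t,X_t)$ is locally Lipschitz in $t$. It is therefore enough to differentiate it for starting points off the curve $b$, where the computation is elementary. This represents $V$ as a potential, for every type of path variation at once. Optimality, the finiteness of $b$ and the required integrability all follow from the representation.
\item A comparison of two paths shows that $u^{p-1}W(b(u))$ is non-decreasing. As $b$ is non-increasing, it is continuous.
\item The integral equations say that a candidate solution is a potential which vanishes on its own curve. Uniqueness then follows by verification, and the same formula gives the derivative condition at the origin.
\end{enumerate}

Several ingredients are taken from \citet{BP24} and reproved here. These are the reduction to optimal stopping (which follows \citealp{Ur}), the monotonicity of $V$, the form of the potential representation, and the arguments for Lemmas \ref{lem:ub} and \ref{lem:vanish}. The latter is the first step of the uniqueness method of \citet{Pe}. The estimate behind step 2 is the one that makes the compensator of a Snell envelope absolutely continuous; see \citet{JN} and the references there. Potential representations of value functions are studied by \citet{MS}, and \citet{An} obtains one in the Black--Scholes model without local time-space calculus. Step 3 is a derivative-free relative of the comparison of time and space derivatives that \citet{DS} use for diffusions. No result of these papers is needed below.

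Section \ref{sec:prelim} lists the classical facts that we use and proves three short lemmas. Section \ref{sec:prediction} reduces the prediction problem to a stopping problem and states its solution, Theorem \ref{thm:stop}. Section \ref{sec:solution} proves that theorem and ends with the statement of the main result, Theorem \ref{thm:main}, whose proof occupies Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p>1$ and $X$ is a L\'evy process with no positive jumps and non-monotone paths. It has Gaussian coefficient $\sigma$, L\'evy measure $\Pi$ and Laplace exponent $\psi$. We assume that
\begin{equation}\label{eq:hyp}
m:=\psi'(0+)>0,\qquad \Pi\text{ has no atoms},\qquad \int_{(-\infty,-1)}|y|^{p+1}\,\Pi(\dd y)<\infty .
\end{equation}
We speak of the \emph{Cram\'er--Lundberg case} when $X$ has finite variation and $\Pi$ is finite. Let $\T$ be the set of stopping times of the augmented natural filtration $(\F_t)$, and let $\P_x$ be the law of $x+X$. Put
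\[
\tau_a^+=\inf\{t>0:X_t>a\},\qquad \tau_0^-=\inf\{t>0:X_t<0\},\qquad \underline X_\infty=\inf_{t\ge0}X_t,
\]
and set $g=0$ if $X$ never visits $(-\infty,0]$. Apart from the strong Markov property and the compensation formula for the jumps of $X$, we use the following published results.

\medskip\noindent\emph{Scale function} \citep[Chapter 8]{Ky}. The scale function $W$ vanishes on $(-\infty,0)$, is continuous and strictly increasing on $[0,\infty)$, and tends to $1/m$. We have $W(0)>0$ if and only if $X$ has finite variation. If $\sigma>0$, then $W$ is $C^1$ on $(0,\infty)$ and $W(x)/x\to2/\sigma^2$ as $x\downarrow0$. Moreover,
\begin{gather}
F(x):=mW(x)=\P_x(\tau_0^-=\infty),\qquad \P_x(\tau_a^+<\tau_0^-)=\frac{W(x)}{W(a)}\quad(0<x<a),\label{eq:exit}\\
\int_0^\infty\P_x(X_t\in\dd y)\,\dd t=\Big[\frac1m-W(x-y)\Big]\dd y .\label{eq:green}
\end{gather}
For $x>0$, the time $\tau_0^-$ is $\P_x$-a.s.\ the first entry into $(-\infty,0]$, and
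\begin{equation}\label{eq:creep}
\P_x(\tau_0^-<\infty,\,X_{\tau_0^-}=0)=\frac{\sigma^2}{2}W'(x),
\end{equation}
which is zero if $\sigma=0$. In particular $\P_x(g=0)=F(x)$ for $x\neq0$.

\medskip\noindent\emph{Conditioning to stay positive} \citep[Chapter VII, Proposition 14 and Corollaries 16 and 19]{Be}. There is a Feller family $(\P_x^\uparrow)_{x\ge0}$ such that, for $t,x,y>0$,
\begin{equation}\label{eq:up}
\P_x^\uparrow(X_t\in\dd y)=\frac{W(y)}{W(x)}\P_x(X_t\in\dd y,\,t<\tau_0^-),\qquad
\P_0^\uparrow(X_t\in\dd y)=\frac{yW(y)}{t}\P(X_t\in\dd y).
\end{equation}
Under $\P$, the process $(X_{g+t})_{t\ge0}$ has law $\P_0^\uparrow$.

\medskip\noindent\emph{Moments} \citep{DM}. Under \eqref{eq:hyp}, $\E(|\underline X_\infty|^p)<\infty$ and $\E_x(g^p)<\infty$ for all $x$.

\medskip\noindent\emph{Atoms} \citep[Theorem 27.4]{Sa}. Outside the Cram\'er--Lundberg case, the law of $X_t$ has no atoms for any $t>0$.

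\medskip
We write
\[
k(x)=\E_x(g^{p-1}),\qquad \ell(x)=\frac1p\,\E_x(g^p).
\]

\begin{lemma}\label{lem:k}
The functions $k$ and $\ell$ are positive, non-increasing and continuous. They vanish at $+\infty$ and are bounded by a multiple of $1+|x|^p$. Moreover,
\begin{equation}\label{eq:Rk}
\E_x\Big(\int_0^\infty k(X_t)\,\dd t\Big)=\ell(x),\qquad \lim_{t\to\infty}\E_x(\ell(X_t))=0 .
\end{equation}
\end{lemma}

\begin{proof}
Monotonicity is clear, and positivity holds because $F<1$. Since $(g-t)^+$ is the last zero of the path shifted by $t$, its $r$-th moment given $\F_t$ is $\E_{X_t}(g^r)$. The choices $r=p-1$ and $r=p$ give \eqref{eq:Rk}. By \eqref{eq:green}, $\P_x(X_t=0)=0$ for a.e.\ $t$. Hence
\[
\E_x(g^r)=r\int_0^\infty t^{r-1}\,\E\big(1-F(x+X_t)\big)\,\dd t ,
\]
and, as $F$ is continuous off $0$, dominated convergence gives the continuity and the limit at $+\infty$. Under $\P_{-n}$, the first passages over $-n+1,\dots,0$ split $g$ into $n+1$ terms, each stochastically smaller than $g$ under $\P_{-1}$. Minkowski's inequality gives $\ell(-n)\le(n+1)^p\ell(-1)$. Finally, $k\le1+p\ell$.
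\end{proof}

Let $E=(0,\infty)^2\cup(\{0\}\times(-\infty,0])$, with the Euclidean topology and the coordinatewise order. For $z=(u,x)\in E$ define, with the convention $\sup\emptyset=-u$,
\[
U_t^z=t-\sup\{s\in[0,t]:x+X_s\le0\},\qquad \gamma^z=\sup\{s\ge0:x+X_s\le0\},
\]
and put $Z_t^z=(U_t^z,x+X_t)$. When only one starting point is involved, we write $Z=(U,X)$ and $\gamma$ under $\P_z$. The process $Z$ is right-continuous, and it stays in $E$ because $X$ has no positive jumps. We have $U_t\le u+t$, with equality before $\tau_0^-$ if $x>0$, and $Z_t^z$ is non-decreasing in $z$. After a stopping time $\rho$, the process $Z$ is built from $Z_\rho$ and the later increments of $X$ by the same rule, so it is strong Markov. Its potential operator is
\[
Rf(z)=\E_z\Big(\int_0^\infty f(Z_t)\,\dd t\Big).
\]
If $f(u,x)\ge-k(x)$, then $Rf$ is well defined in $(-\infty,\infty]$ by \eqref{eq:Rk}. If in addition $H=Rf$ is finite, then
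\begin{equation}\label{eq:dynkin}
H(z)=\E_z\Big(\int_0^\tau f(Z_s)\,\dd s+H(Z_\tau)\I_{\{\tau<\infty\}}\Big),\qquad \tau\in\T .
\end{equation}

A \emph{curve} is a non-increasing function $c:(0,\infty)\to[0,\infty]$, extended by $c(0)=\infty$. For a Borel function $H:E\to(-\infty,0]$ and $u>0$, let $\widetilde H(u,x)$ equal $H(u,x)$ if $x>0$ and $H(0,x)$ if $x\le0$. Put
\[
J_cH(u,x)=\int_{(-\infty,0)}\widetilde H(u,x+y)\,\I_{\{x+y<c(u)\}}\,\Pi(\dd y),\qquad u>0,\ x\ge0 .
\]
Thus $J_0H$ accounts for the jumps that land below zero, and $J_cH-J_0H$ for those that land between zero and the curve.

\begin{lemma}\label{lem:curve}
Let $c$ be a curve and $z=(u,x)\in E$.
\begin{enumerate}
\item[(a)] $\P_z(X_t=c(U_t))=0$ for a.e.\ $t$.
\item[(b)] Suppose that $x>c(u)$, and let $\rho_c=\inf\{s\ge0:X_s\le c(u+s)\}$. For every stopping time $\rho\le\rho_c$ and every Borel $H\le0$,
\[
\E_z\big(H(Z_\rho)\I_{\{\rho<\infty,\;X_\rho<c(u+\rho)\}}\big)=\E_z\Big(\int_0^\rho J_cH(Z_s)\,\dd s\Big).
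\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $t>0$ and $X_t=c(U_t)$, then $X$ is positive on $[r,t]$ for some rational $r<t$. By the Markov property at $r$, it suffices to show that $\{s:X_s=c(v+s)\}$ is $\P_y$-a.s.\ Lebesgue null for all $v,y>0$. In the Cram\'er--Lundberg case this set has at most one point between consecutive jumps. Otherwise $X_s$ has no atoms, and Fubini's theorem applies.

(b) As $c$ is non-increasing, $X_{s-}\ge c(u+s)$ for $0<s\le\rho$. On this interval, therefore, $X_s<c(u+s)$ can occur only at $s=\rho$ and only through a jump. So the variable on the left is the sum of $\widetilde H(u+s,X_s)\I_{\{X_s<c(u+s)\}}$ over the jump times $s\le\rho$. Now apply the compensation formula.
\end{proof}

The equality of the outer terms in the next lemma is due to \citet{BP25}. We obtain it by looking at the process after $g$.

\begin{lemma}\label{lem:origin}
If $\phi\ge0$ is Borel on $E$ and vanishes for $x\le0$, then
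\[
mR\phi(0,0)=\E_0^\uparrow\Big(\int_0^\infty\frac{\phi(s,X_s)}{W(X_s)}\,\dd s\Big)
=\E\Big(\int_0^\infty\phi(s,X_s)\frac{X_s}{s}\I_{\{X_s>0\}}\,\dd s\Big).
\]
\end{lemma}

\begin{proof}
On $\{X_t>0\}$ we have $\P(g<t\mid\F_t)=mW(X_t)$. Hence
\[
mR\phi(0,0)=\E\Big(\int_g^\infty\frac{\phi(Z_t)}{W(X_t)}\,\dd t\Big).
\]
Since $Z_{g+s}=(s,X_{g+s})$, this is the first equality. The second follows from \eqref{eq:up}.
\end{proof}

\section{Optimal prediction problem}\label{sec:prediction}

The problem is to find
\begin{equation}\label{eq:pred}
V_*=\inf_{\tau\in\T}\E(|\tau-g|^p).
\end{equation}
For $u\ge0$ and $x\in\R$ put
\[
G(u,x)=u^{p-1}F(x)-k(x),\qquad h(u)=\inf\{x\in\R:G(u,x)\ge0\}.
\]
The function $G$ is non-decreasing in both arguments and strictly increasing in $x$ on $(0,\infty)^2$. Its restriction to $E$ is continuous. We have $G(u,x)\ge0$ if and only if $x\ge h(u)$. Also $h\ge0$ and $h(0+)=\infty$, and $h$ is strictly positive if $W(0)=0$. Define
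\begin{equation}\label{eq:V}
I(z,\tau)=\E_z\Big(\int_0^\tau G(Z_s)\,\dd s\Big),\qquad V(z)=\inf_{\tau\in\T}I(z,\tau),\qquad z\in E .
\end{equation}
By \eqref{eq:Rk}, $I(z,\tau)$ is well defined and at least $-\ell(x)$, and $I(z,\tau\wedge n)\to I(z,\tau)$. So the infimum may be taken over bounded stopping times.

\begin{lemma}\label{lem:equiv}
For $z\in E$ and $\tau\in\T$,
\[
\E_z(|\tau-\gamma|^p)=\E_z(|\gamma|^p)+pI(z,\tau).
\]
In particular $V_*=\E(g^p)+pV(0,0)$, and \eqref{eq:pred} has the same minimisers as \eqref{eq:V} at $z=(0,0)$.
\end{lemma}

\begin{proof}
We have
\[
|\tau-\gamma|^p-|\gamma|^p=p\int_0^\tau\big[((s-\gamma)^+)^{p-1}-((\gamma-s)^+)^{p-1}\big]\dd s .
\]
Here $(\gamma-s)^+$ is the last zero of the path shifted by $s$. The variable $(s-\gamma)^+$ equals $U_s$ if that last zero is $0$, and it vanishes otherwise. Given $\F_s$, the two terms in the bracket therefore have means $U_s^{p-1}F(X_s)$ and $k(X_s)$. Apply Tonelli's theorem to each.
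\end{proof}

\begin{thm}[\citealp{BP24}]\label{thm:stop}
Assume \eqref{eq:hyp}. There is a continuous non-increasing function $b:(0,\infty)\to[0,\infty)$, with $b\ge h$, $b(0+)=\infty$ and $b(\infty)=0$, such that
\[
\tau_D=\inf\{t\ge0:X_t\ge b(U_t)\}
\]
is optimal in \eqref{eq:V} for every $z\in E$, and hence in \eqref{eq:pred}.
\end{thm}

\section{Solution to the optimal stopping problem}\label{sec:solution}

We shall use the following bounds for dominated convergence. Under $\P_{u,x}$, for $s\le T$,
\[
|G(Z_s)|\le M_T:=(u+T)^{p-1}+k(\underline X_\infty),\qquad |V(Z_s)|\le\ell(\underline X_\infty).
\]
The second holds because $-\ell\le V\le0$. Both bounds are integrable by Lemma \ref{lem:k}.

\begin{lemma}\label{lem:V}
The function $V$ is continuous and non-decreasing on $E$, and $V(z)<0$ whenever $G(z)<0$. For bounded $\tau$, the function $I(\cdot,\tau)$ is continuous.
\end{lemma}

\begin{proof}
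Monotonicity is inherited from $G$ and $Z^z$. The sign follows from $I(z,t)/t\to G(z)$ as $t\downarrow0$. By Lemma \ref{lem:equiv},
\[
pI(z,\tau)=\|\tau-\gamma^z\|_p^p-\|\gamma^z\|_p^p,\qquad
pV(z)=\operatorname{dist}_{L^p}(\gamma^z,\T\cap L^p)^p-\|\gamma^z\|_p^p .
\]
So it is enough to show that $z\mapsto\gamma^z$ is continuous in $L^p$. Write $\gamma^z=g^x-u\I_{\{g^x=0\}}$, where $g^x$ is the time $g$ for the path $x+X$. For $x\le y$ we have $g^x\ge g^y$, and hence
\[
\E(|g^x-g^y|^p)\le p[\ell(x)-\ell(y)].
\]
For $0<x\le y$, the events $\{g^x=0\}\subset\{g^y=0\}$ differ by probability $F(y)-F(x)$. This gives continuity on $(0,\infty)^2$. At the other points of $E$ it remains to note that the term $u\I_{\{g^x=0\}}$ is bounded by $u$, which tends to $0$.
\end{proof}

Define $b(u)=\inf\{x>0:V(u,x)=0\}$ for $u>0$. By Lemma \ref{lem:V}, $b$ is a curve with $b\ge h$, so that $b(0+)=\infty$, and
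\[
D:=\{z\in E:V(z)=0\}=\{(u,x)\in E:x\ge b(u)\}
\]
is closed in $E$. The next lemma is the usual dynamic programming principle, in the form that we need.

\begin{lemma}\label{lem:dp}
For $z\in E$ and every bounded stopping time $\rho$,
\begin{equation}\label{eq:dp}
-\E_z\Big(\int_0^\rho|G(Z_s)|\,\dd s\Big)\le V(z)-\E_z(V(Z_\rho))\le I(z,\rho).
\end{equation}
The right-hand inequality is an equality if, for some $\varepsilon>0$, we have $V(Z_s)\le-\varepsilon$ for all $s<\rho$.
\end{lemma}

\begin{proof}
Let $\delta>0$. The open sets $\{I(\cdot,\tau)<V+\delta\}$, with $\tau$ bounded, cover $E$. So there are a countable Borel partition $(E_i)$ of $E$ and stopping times $\tau_i$ with $I(\cdot,\tau_i)<V+\delta$ on $E_i$. Wait until $\rho$ and, on $\{Z_\rho\in E_i\}$, apply $\tau_i$ to the later increments of $X$. This rule costs at most $I(z,\rho)+\E_z(V(Z_\rho))+\delta$, which proves the right-hand inequality.

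Now let $\tau$ be bounded. Conditionally on $\F_\rho$, the time $(\tau-\rho)^+$ is a stopping time of the increments after $\rho$. Therefore
\begin{equation}\label{eq:dp2}
I(z,\tau)\ge I(z,\tau\wedge\rho)+\E_z(V(Z_\rho)),
\end{equation}
which gives the left-hand inequality.

For the last assertion, take bounded $\tau_n$ with $I(z,\tau_n)\to V(z)$. The right-hand inequality, applied to $\tau_n$, gives
\[
\varepsilon\,\P_z(\tau_n<\rho)\le-\E_z(V(Z_{\tau_n}))\le I(z,\tau_n)-V(z)\longrightarrow0 .
\]
Hence $I(z,\tau_n\wedge\rho)\to I(z,\rho)$, and we may pass to the limit in \eqref{eq:dp2}.
\end{proof}

For a Borel function $H\le0$ and a curve $c$, define on $E$
\begin{equation}\label{eq:f}
f_{H,c}(u,x)=G(u,x)\I_{\{x<c(u)\}}-J_cH(u,x)\I_{\{x>c(u)\}} .
\end{equation}
Always $f_{H,c}(u,x)\ge-k(x)$. In this section $f=f_{V,b}$. Since $V$ vanishes on $D$ and $\Pi$ has no atoms,
\begin{equation}\label{eq:JV}
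J_bV(u,x)=\int_{(-\infty,0)}\widetilde V(u,x+y)\,\Pi(\dd y),
\end{equation}
and this is non-decreasing in $x$.

\begin{lemma}\label{lem:deriv}
If $z=(u,x)\in E$ and $x\ne b(u)$, then
\[
f_t(z):=\frac{V(z)-\E_z(V(Z_t))}{t}\longrightarrow f(z)\qquad\text{as }t\downarrow0 .
\]
Consequently $(G+J_bV)(u,x)\ge0$ for $x>b(u)$.
\end{lemma}

\begin{proof}
We first find a stopping time $\rho>0$ such that
\begin{equation}\label{eq:local}
t^{-1}\big[V(z)-\E_z(V(Z_{t\wedge\rho}))\big]\longrightarrow f(z).
\end{equation}
If $x<b(u)$, take $\rho=\inf\{s\ge0:V(Z_s)>V(z)/2\}$. By Lemma \ref{lem:dp} the bracket equals $I(z,t\wedge\rho)$, and \eqref{eq:local} follows.

If $x>b(u)$, fix $a\in(b(u),x)$ and take $\rho=\inf\{s\ge0:X_s\le a\}$. The function $V$ vanishes on $[u,\infty)\times[a,\infty)$. So Lemma \ref{lem:curve}(b), for the constant curve $a$, shows that the bracket equals
\[
-\E_z\Big(\int_0^{t\wedge\rho}J_bV(Z_s)\,\dd s\Big).
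\]
For $s<\rho$, only jumps $y\le b(u)-a$ contribute to $J_bV(Z_s)$. For these jumps the integrand in \eqref{eq:JV} is bounded in modulus by $\ell(y)$, which is $\Pi$-integrable on that range. Also, $\widetilde V$ is continuous off the line $x=0$, and $\Pi$ has no atoms. Hence $J_bV(Z_s)$ is bounded for $s<\rho$ and tends to $J_bV(z)$ as $s\downarrow0$. This gives \eqref{eq:local}.

In both cases, the strong Markov property and \eqref{eq:dp} give, for $t\le1$,
\[
\big|\E_z(V(Z_{t\wedge\rho}))-\E_z(V(Z_t))\big|\le t\,\E_z(M_1\I_{\{\rho<t\}})=o(t).
\]
This proves the limit. The last assertion follows because $f_t(z)\le I(z,t)/t\to G(z)$.
\end{proof}

\begin{lemma}\label{lem:rep}
We have $V=Rf$, and $\tau_D$ is optimal in \eqref{eq:V} for every $z\in E$.
\end{lemma}

\begin{proof}
Let $\varphi(t)=\E_z(V(Z_t))$. For $t+\delta\le T$, the Markov property and \eqref{eq:dp} give
\[
\varphi(t)-\varphi(t+\delta)=\delta\,\E_z(f_\delta(Z_t)),\qquad |f_\delta(Z_t)|\le\E_z(M_T\mid\F_t).
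\]
So $\varphi$ is Lipschitz on $[0,T]$. By Lemmas \ref{lem:curve}(a) and \ref{lem:deriv} and dominated convergence, $\varphi'(t)=-\E_z(f(Z_t))$ for a.e.\ $t$. Therefore
\[
V(z)=\varphi(T)+\E_z\Big(\int_0^Tf(Z_t)\,\dd t\Big).
\]
Let $T\to\infty$. By \eqref{eq:Rk} we have $|\varphi(T)|\le\E_x(\ell(X_T))\to0$, and monotone convergence applies to $f+k\ge0$. Hence $V=Rf$.

Before $\tau_D$ we have $f(Z_s)=G(Z_s)$. Since $D$ is closed, $V(Z_{\tau_D})=0$ on $\{\tau_D<\infty\}$. So \eqref{eq:dynkin} reads $V(z)=I(z,\tau_D)$.
\end{proof}

In particular $\tau_D\in L^p$, by Lemma \ref{lem:equiv}. We turn to the shape of $b$.

\begin{lemma}\label{lem:finite}
The curve $b$ is finite on $(0,\infty)$, and $b(\infty)=0$.
\end{lemma}

\begin{proof}
We have $R(f+k)=V+\ell\le\ell$ and $f(u,x)+k(x)\ge u^{p-1}F(x)\I_{\{x<b(u)\}}$. Thus, for all $u,x>0$,
\[
u^{p-1}\,\E_x\Big(\int_0^{\tau_0^-}F(X_s)\I_{\{X_s<b(u+s)\}}\,\dd s\Big)\le\ell(x).
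\]
If $b(2u)=\infty$, the left side is at least $u^pF(x)$, because $\E_x(F(X_s)\I_{\{s<\tau_0^-\}})=F(x)$. Letting $x\to\infty$ gives a contradiction. If $b(\infty)>0$, fix $x\in(0,b(\infty))$. The expectation is then bounded below by a positive constant, and letting $u\to\infty$ gives a contradiction.
\end{proof}

\begin{lemma}\label{lem:cont}
The function $u\mapsto u^{p-1}W(b(u))$ is non-decreasing. Consequently $b$ is continuous.
\end{lemma}

\begin{proof}
Let $0<v<u$ and $a=b(v)$, and suppose that $v^{p-1}W(a)>u^{p-1}W(b(u))$. Then $a>b(u)$. By continuity of $W$ we can choose $\delta>0$ with
\[
a-\delta>b(u),\qquad v^{p-1}W(a)\ge u^{p-1}W(a-\delta).
\]
By \eqref{eq:exit}, $W(y)/W(y+\delta)$ is the probability that $X$ exceeds $\delta$ before it falls below $-y$. It is therefore non-decreasing in $y>0$. Hence, for $0<y\le a-\delta$ and $s\ge0$,
\[
\frac{W(y)}{W(y+\delta)}\le\frac{W(a-\delta)}{W(a)}\le\Big(\frac vu\Big)^{p-1}\le\Big(\frac{v+s}{u+s}\Big)^{p-1}.
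\]
As $k$ is non-increasing, it follows that
\begin{equation}\label{eq:cone}
G(u+s,y)\le G(v+s,y+\delta).
\end{equation}

Pick $x\in(b(u),a-\delta)$, and put $z=(u,x)\in D$ and $z'=(v,x+\delta)\notin D$. Let $\tau$ be the first entry of $Z^{z'}$ into $D$. We claim that $G(Z_s^z)\le G(Z_s^{z'})$ for $s<\tau$. If $x+X$ has not visited $(-\infty,0]$ by time $s$, this is \eqref{eq:cone} with $y=x+X_s$, since $y+\delta<b(v+s)\le a$. If it has, its latest visit is no earlier than any visit of $x+\delta+X$ up to time $s$. In that case $Z_s^z\le Z_s^{z'}$, and the claim holds again. Therefore
\[
0=V(z)\le I(z,\tau)\le I(z',\tau)=V(z')<0,
\]
a contradiction. We have shown that
\begin{equation}\label{eq:modulus}
W(b(u))\le W(b(v))\le(u/v)^{p-1}W(b(u)),\qquad 0<v<u .
\end{equation}
So $W\circ b$ is continuous. Since $W$ is continuous and strictly increasing on $[0,\infty)$, $b$ is continuous too.
\end{proof}

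This completes the proof of Theorem \ref{thm:stop}.

\begin{rem}
The monotonicity of $W(y)/W(y+\delta)$ means that $\log W$ is concave. Being strictly increasing, it has slope bounded away from zero on each interval $(0,a]$. So \eqref{eq:modulus} shows that $b$ is locally Lipschitz on $(0,\infty)$.
\end{rem}

\begin{lemma}\label{lem:ub}
Let $u_b=\inf\{u>0:b(u)=0\}$. In the Cram\'er--Lundberg case, $u_b$ is the unique zero of
\[
\lambda(u)=G(u,0)+\int_{(-\infty,0)}V(0,y)\,\Pi(\dd y).
\]
In every other case $u_b=\infty$.
\end{lemma}

\begin{proof}
The function $G+J_0V$ is non-decreasing in both arguments, and it decreases to $\lambda(u)$ as $x\downarrow0$. So $b(u)=0$ implies $\lambda(u)\ge0$, by Lemma \ref{lem:deriv}.

Conversely, let $\lambda(u)\ge0$. Since $V(0,y)\le V(0,0)<0$, the measure $\Pi$ is finite. Since $G(u,0)\ge0$, we have $W(0)>0$. So we are in the Cram\'er--Lundberg case, and $X$ does not creep downwards. For $x>0$ and $\rho=\tau_D\wedge\tau_0^-$, equation \eqref{eq:dynkin} and Lemma \ref{lem:curve}(b) with $c=0$ give
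\[
V(u,x)=\E_{u,x}\Big(\int_0^\rho(G+J_0V)(Z_s)\,\dd s\Big)\ge0 .
\]
Thus $b(u)=0$. Finally, in the Cram\'er--Lundberg case $\lambda(u)$ is $F(0)u^{p-1}$ minus a finite positive constant, so it has exactly one zero.
\end{proof}

We can now state the main theorem. Call $(H,c,H_0,u_H)$ a \emph{candidate} if it has the following four properties.
\begin{enumerate}
\item[(C1)] $H_0<0$, the function $H:E\to(-\infty,0]$ is continuous on $(0,\infty)^2$, and
\begin{equation}\label{eq:neg}
H(0,x)=H_0-\int_0^{-x}\int_{[0,\infty)}k(-v-r)\,W(\dd v)\,\dd r,\qquad x\le0 .
\end{equation}
\item[(C2)] In the Cram\'er--Lundberg case, $u_H$ is the unique solution of
\[
G(u,0)+\int_{(-\infty,0)}H(0,y)\,\Pi(\dd y)=0 .
\]
Otherwise $u_H=\infty$.
\item[(C3)] $c:(0,\infty)\to[0,\infty)$ is non-increasing, $c\ge h$, and $c(u)=0$ for $u\ge u_H$.
\item[(C4)] $(G+J_cH)(u,x)\ge0$ for $u<u_H$ and $x>c(u)$.
\end{enumerate}
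For $u,x>0$ put
\begin{align*}
K(u,x)=H_0\frac{\sigma^2}{2}W'(x)
&-\E_x\Big(\int_0^{\tau_0^-}(J_cH-J_0H)(u+s,X_s)\I_{\{X_s>c(u+s)\}}\,\dd s\Big)\\
&+\E_x\Big(\int_0^{\tau_0^-}(G+J_0H)(u+s,X_s)\I_{\{X_s<c(u+s)\}}\,\dd s\Big).
\end{align*}
The system of integral equations is
\begin{align}
H(u,x)&=K(u,x)\qquad\text{for all }u,x>0,\label{eq:I}\\
0&=K(u,c(u))\qquad\text{for all }u>0\text{ with }c(u)>0,\label{eq:II}\\
H_0&=-\frac1m\int_0^\infty k(-y)[1-F(y)]\,\dd y\nonumber\\
&\quad+\frac1m\,\E\Big(\int_0^\infty\big[G(s,X_s)\I_{\{0<X_s<c(s)\}}-J_cH(s,X_s)\I_{\{X_s>c(s)\}}\big]\frac{X_s}{s}\,\dd s\Big).\label{eq:III}
\end{align}
For $c=b$, the range of $u$ in \eqref{eq:II} is exactly $u<u_b$.

\begin{thm}[\citealp{BP24}]\label{thm:main}
Assume \eqref{eq:hyp}.
\begin{enumerate}
\item[(i)] The quadruplet $(V,b,V(0,0),u_b)$ is a candidate and solves \eqref{eq:I}--\eqref{eq:III}. Moreover, $-\E(g^p)/p\le V(0,0)<0$.
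\item[(ii)] Let $\sigma>0$. For every candidate that satisfies \eqref{eq:I}, equation \eqref{eq:III} is equivalent to
\begin{equation}\label{eq:IV}
\lim_{u\downarrow0}\partial_x^+\widetilde H(u,0)=\partial_x^-H(0,0).
\end{equation}
The one-sided derivatives and the limit exist for every such candidate. In particular $V$ satisfies \eqref{eq:IV}.
\item[(iii)] No other candidate solves \eqref{eq:I}--\eqref{eq:III}.
\end{enumerate}
\end{thm}

\begin{rem}
The class of candidates contains that of \citet{BP24}, since we require neither continuity of $c$ nor a lower bound on $H_0$. In \eqref{eq:neg} they write $W'(v)\,\dd v$ for the measure $m^{-1}\P(-\underline X_\infty\in\dd v)$. We write $W(\dd v)$ because the atom $W(0)$ must be included when $X$ has finite variation. The word ``non-decreasing'' in their Theorem 3.3 is a misprint for ``non-increasing''.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

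We first put the equations in a shorter form. Let
\[
A(x)=\E_x\Big(\int_0^\infty k(X_s)\I_{\{X_s\le0\}}\,\dd s\Big)\le\ell(x).
\]
The density in \eqref{eq:green} is the $W$-measure of $(x-y,\infty)$. So Fubini's theorem gives
\begin{equation}\label{eq:A}
A(x)=\int_x^\infty\alpha(w)\,\dd w,\qquad\text{where }\ \alpha(w)=\int_{[0,\infty)}k(w-v)\I_{\{v>w\}}\,W(\dd v).
\end{equation}
Given a Borel function $H\le0$ on $E$ and a curve $c$, write $f=f_{H,c}$ and $H_0=H(0,0)$. Put
\[
\theta=H_0+A(0),\qquad N(u,x)=\E_x^\uparrow\Big(\int_0^\infty\frac{f(u+s,X_s)}{W(X_s)}\,\dd s\Big),\quad u,x\ge0 .
\]
By \eqref{eq:up},
\begin{equation}\label{eq:WN}
W(x)N(u,x)=\E_x\Big(\int_0^{\tau_0^-}f(u+s,X_s)\,\dd s\Big)\ge-\ell(x),\qquad x>0 .
\end{equation}
This, together with Lemma \ref{lem:origin} when $x=0$, shows that $N$ is well defined in $(-\infty,\infty]$.

\begin{lemma}\label{lem:translate}
Equation \eqref{eq:neg} is equivalent to \eqref{eq:a} below. When it holds, \eqref{eq:I} is equivalent to \eqref{eq:b}, and \eqref{eq:III} is equivalent to \eqref{eq:c}:
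\begin{align}
H(0,x)&=\theta-A(x),&&x\le0,\label{eq:a}\\
H(u,x)&=\theta-A(x)+W(x)[N(u,x)-m\theta],&&u,x>0,\label{eq:b}\\
N(0,0)&=m\theta .\label{eq:c}
\end{align}
The three equations hold together if and only if $H=Rf$.
\end{lemma}

\begin{proof}
The first equivalence follows from \eqref{eq:A}. Assume \eqref{eq:a} and let $x>0$. We compute $\E_x(H(0,X_{\tau_0^-})\I_{\{\tau_0^-<\infty\}})$ in two ways: from \eqref{eq:creep} and Lemma \ref{lem:curve}(b) with $c=0$, and from \eqref{eq:a} and the strong Markov property. This gives
\[
H_0\frac{\sigma^2}{2}W'(x)+\E_x\Big(\int_0^{\tau_0^-}J_0H(u+s,X_s)\,\dd s\Big)=\theta[1-F(x)]-A(x).
\]
By Lemma \ref{lem:curve}(a), $K(u,x)$ is the sum of this finite quantity and \eqref{eq:WN}. So $K(u,x)$ is the right side of \eqref{eq:b}. By \eqref{eq:green} and Lemma \ref{lem:origin}, equation \eqref{eq:III} reads $H_0=-A(0)+N(0,0)/m$, which is \eqref{eq:c}.

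Since $f=-k$ for $x\le0$, we have $Rf=R\phi-A$ with $\phi=f\I_{\{x>0\}}$. Let $\theta'=R\phi(0,0)$, which equals $N(0,0)/m$ by Lemma \ref{lem:origin}. The strong Markov property at $\tau_0^+$ and at $\tau_0^-$ gives
\[
R\phi(0,x)=\theta'\quad(x\le0),\qquad R\phi(u,x)=W(x)N(u,x)+\theta'[1-F(x)]\quad(u,x>0).
\]
Thus $Rf$ satisfies \eqref{eq:a}--\eqref{eq:c} with $\theta'$ in place of $\theta$, provided that $\theta'$ is finite. If the three equations hold for $H$, then $\theta'=\theta$ and so $H=Rf$. Conversely, if $H=Rf$, then evaluation at $(0,0)$ gives $\theta'=\theta$, and the three equations hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Lemmas \ref{lem:rep} and \ref{lem:translate}, the pair $(V,b)$ satisfies \eqref{eq:neg}, \eqref{eq:I} and \eqref{eq:III}. Equation \eqref{eq:II} follows because $V(u,b(u))=0$ when $b(u)>0$. The rest of (C1)--(C4) is contained in Lemmas \ref{lem:V}, \ref{lem:deriv}, \ref{lem:finite} and \ref{lem:ub}. The lower bound on $V(0,0)$ is $V\ge-\ell$.
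\end{proof}

From now on $(H,c,H_0,u_H)$ is a candidate. The inequality in (C4) also holds for $u\ge u_H$. Indeed, $c(u)=0$ there, and $G+J_0H$ is non-decreasing in both arguments and vanishes at $(u_H,0)$. Together with $c\ge h$, this gives
\begin{equation}\label{eq:fG}
f=G\ \text{ for }x<c(u),\qquad 0\le f\le G\ \text{ for }x\ge c(u).
\end{equation}

\begin{lemma}\label{lem:N}
If the candidate satisfies \eqref{eq:I}, then $N$ is finite and jointly continuous at every point $(u,0)$ with $u\ge0$.
\end{lemma}

\begin{proof}
Fix $a,u_0>0$. By \eqref{eq:b}, the function $N(\cdot,a)$ is continuous on $(0,\infty)$, and it is bounded above because $H\le0$. By \eqref{eq:WN} it is bounded below.

Under $\P_0^\uparrow$ there are no positive jumps, so the process after $\tau_x^+$ has law $\P_x^\uparrow$. Use this to write $N(u,x)$ as a $\P_0^\uparrow$-expectation, and split the integral at $\tau_a^+$. Since $|f|\le|G|$, we obtain, for $0\le u\le u_0$ and $0\le x<a$,
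\[
\big|N(u,x)-\E_0^\uparrow\big(N(u+\tau_a^+-\tau_x^+,a)\big)\big|
\le\E_0^\uparrow\Big(\int_0^\infty\frac{(u_0+s)^{p-1}+k(0)}{W(X_s)}\I_{\{X_s\le a\}}\,\dd s\Big)=:\eta(a).
\]
By Lemma \ref{lem:origin} and $U_t\le t$,
\[
\eta(a)\le m\,\E\Big(\int_0^\infty\big[(u_0+t)^{p-1}+k(0)\big]\I_{\{0<X_t\le a\}}\,\dd t\Big).
\]
This is finite because $\E_{-a}(g^p)<\infty$, and it tends to $0$ as $a\downarrow0$ by dominated convergence.

Under $\P_0^\uparrow$ we have $\tau_a^+>0$, and $\tau_x^+\downarrow\tau_0^+=0$ as $x\downarrow0$. So $\E_0^\uparrow(N(u+\tau_a^+-\tau_x^+,a))$ is continuous in $(u,x)$ at the points with $x=0$, by bounded convergence. Hence $N(u,0)$ is finite and
\[
\limsup_{(v,x)\to(u,0)}|N(v,x)-N(u,0)|\le2\eta(a),\qquad 0\le u<u_0 .
\]
Let $a\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
When $\sigma>0$, the measure $W(\dd v)=m^{-1}\P(-\underline X_\infty\in\dd v)$ has no atoms, and it has a finite $p$-th moment. So the function $\alpha$ in \eqref{eq:A} is continuous, by Lemma \ref{lem:k} and dominated convergence. Equations \eqref{eq:a} and \eqref{eq:b}, Lemma \ref{lem:N} and the limit $W(x)/x\to2/\sigma^2$ now give
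\[
\partial_x^-H(0,0)=\alpha(0),\qquad
\partial_x^+\widetilde H(u,0)=\alpha(0)+\frac{2}{\sigma^2}[N(u,0)-m\theta].
\]
By Lemma \ref{lem:N}, $N(u,0)\to N(0,0)$ as $u\downarrow0$. So \eqref{eq:IV} is equivalent to \eqref{eq:c}, and hence to \eqref{eq:III}.
\end{proof}

It remains to prove uniqueness. Suppose that the candidate solves \eqref{eq:I}--\eqref{eq:III}. By Lemma \ref{lem:translate} we have $H=Rf$, so \eqref{eq:dynkin} holds.

\begin{lemma}\label{lem:vanish}
We have $H(u,x)=0$ for all $(u,x)\in E$ with $x\ge c(u)$.
\end{lemma}

\begin{proof}
For $x=c(u)>0$ this follows from \eqref{eq:I} and \eqref{eq:II}. Let $z=(u,x)$ with $x>c(u)$, and let $\rho=\rho_c$. As $X$ is right-continuous and $c$ is non-increasing, $X_\rho\le c(u+\rho)$ on $\{\rho<\infty\}$. If $X_\rho=c(u+\rho)>0$, then $H(Z_\rho)=0$ by the first case. The event $\{X_\rho=c(u+\rho)=0\}$ is null. Indeed, $c\ge h$ can vanish only if $X$ has finite variation, and then \eqref{eq:creep} is zero. Lemma \ref{lem:curve}(b) therefore gives
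\[
\E_z(H(Z_\rho)\I_{\{\rho<\infty\}})=\E_z\Big(\int_0^\rho J_cH(Z_s)\,\dd s\Big)=-\E_z\Big(\int_0^\rho f(Z_s)\,\dd s\Big).
\]
By \eqref{eq:dynkin}, $H(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Since $H\le0$ and $f\le G$, equation \eqref{eq:dynkin} gives $H(z)\le I(z,\tau)$ for every $\tau\in\T$. Let $\tau_c=\inf\{t\ge0:X_t\ge c(U_t)\}$. On $\{\tau_c<\infty\}$, the point $Z_{\tau_c}$ is a limit of points with $x\ge c(u)$, and it lies in $(0,\infty)^2$ because $c(0+)=\infty$. So $H(Z_{\tau_c})=0$ by Lemma \ref{lem:vanish} and continuity. Now \eqref{eq:dynkin} and \eqref{eq:fG} give $H(z)=I(z,\tau_c)$. Hence $H=V$. It follows that $H_0=V(0,0)$ and $u_H=u_b$, and Lemma \ref{lem:vanish} gives $c\ge b$.

Suppose that $c(u_0)>b(u_0)$ for some $u_0>0$. As $b$ is continuous, there is $u\in(0,u_0)$ with $b(u)<c(u_0)$. Start from $z=(u,x)$ with $b(u)<x<c(u_0)$. Then $f(Z_s)=G(Z_s)$ for all small $s$, and $|f|\le|G|$. So \eqref{eq:dynkin} gives
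\[
t^{-1}\big[V(z)-\E_z(V(Z_t))\big]\longrightarrow G(z)\qquad\text{as }t\downarrow0 .
\]
By Lemma \ref{lem:deriv}, the same limit is $-J_bV(z)$. Thus $(G+J_bV)(u,\cdot)$ vanishes on an interval. This is impossible, because $G(u,\cdot)$ is strictly increasing there and $J_bV(u,\cdot)$ is non-decreasing. Therefore $c=b$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Ano(2026)]{An}
Ano, K. (2026). Multiple stopping and exercise boundaries for American put options. arXiv:2610.30637.

\bibitem[Barker and Newby(2009)]{BN}
Barker, C.~T. and Newby, M.~J. (2009). Optimal non-periodic inspection for a multivariate degradation model. \emph{Reliab. Eng. Syst. Saf.} \textbf{94}, 33--43.

\bibitem[Baurdoux and Pedraza(2020)]{BP20}
Baurdoux, E.~J. and Pedraza, J.~M. (2020). Predicting the last zero of a spectrally negative L\'evy process. In \emph{XIII Symposium on Probability and Stochastic Processes}, 77--105. Springer.

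\bibitem[Baurdoux and Pedraza(2024)]{BP24}
Baurdoux, E.~J. and Pedraza, J.~M. (2024). $L^p$ optimal prediction of the last zero of a spectrally negative L\'evy process. \emph{Ann. Appl. Probab.} \textbf{34}(1B). doi:10.1214/23-AAP1994. arXiv:2003.06869.

\bibitem[Baurdoux and Pedraza(2025)]{BP25}
Baurdoux, E.~J. and Pedraza, J.~M. (2025). On the last zero process with an application in corporate bankruptcy. \emph{Adv. in Appl. Probab.} arXiv:2003.06871.

\bibitem[Baurdoux and van Schaik(2014)]{BvS}
Baurdoux, E.~J. and van Schaik, K. (2014). Predicting the time at which a L\'evy process attains its ultimate supremum. \emph{Acta Appl. Math.} \textbf{134}, 21--44.

\bibitem[Bertoin(1996)]{Be}
Bertoin, J. (1996). \emph{L\'evy Processes}. Cambridge University Press.

\bibitem[Chiu and Yin(2005)]{CY}
Chiu, S.~N. and Yin, C. (2005). Passage times for a spectrally negative L\'evy process with applications to risk theory. \emph{Bernoulli} \textbf{11}, 511--522.

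\bibitem[De Angelis and Stabile(2019)]{DS}
De Angelis, T. and Stabile, G. (2019). On Lipschitz continuous optimal stopping boundaries. \emph{SIAM J. Control Optim.} \textbf{57}. arXiv:1701.07491.

\bibitem[Doney and Maller(2004)]{DM}
Doney, R.~A. and Maller, R.~A. (2004). Moments of passage times for L\'evy processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{40}, 279--297.

\bibitem[du Toit, Peskir and Shiryaev(2008)]{DPS}
du Toit, J., Peskir, G. and Shiryaev, A.~N. (2008). Predicting the last zero of Brownian motion with drift. \emph{Stochastics} \textbf{80}, 229--245.

\bibitem[Egami and Kevkhishvili(2020)]{EK}
Egami, M. and Kevkhishvili, R. (2020). Time reversal and last passage time of diffusions with applications to credit risk management. \emph{Finance Stoch.} \textbf{24}, 795--825.

\bibitem[Glover and Hulley(2014)]{GH}
Glover, K. and Hulley, H. (2014). Optimal prediction of the last-passage time of a transient diffusion. \emph{SIAM J. Control Optim.} \textbf{52}, 3833--3853.

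\bibitem[Jacka and Norgilas(2019)]{JN}
Jacka, S.~D. and Norgilas, D. (2019). On the compensator in the Doob--Meyer decomposition of the Snell envelope. \emph{SIAM J. Control Optim.} \textbf{57}. arXiv:1703.08413.

\bibitem[Kyprianou(2014)]{Ky}
Kyprianou, A.~E. (2014). \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed. Springer.

\bibitem[Lamberton and Mikou(2008)]{LM}
Lamberton, D. and Mikou, M. (2008). The critical price for the American put in an exponential L\'evy model. \emph{Finance Stoch.} \textbf{12}, 561--581.

\bibitem[Mordecki and Salminen(2007)]{MS}
Mordecki, E. and Salminen, P. (2007). Optimal stopping of Hunt and L\'evy processes. \emph{Stochastics} \textbf{79}, 233--251.

\bibitem[Paroissin and Rabehasaina(2013)]{PR}
Paroissin, C. and Rabehasaina, L. (2013). First and last passage times of spectrally positive L\'evy processes with application to reliability. \emph{Methodol. Comput. Appl. Probab.} \textbf{17}, 351--372.

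\bibitem[Peskir(2005)]{Pe}
Peskir, G. (2005). On the American option problem. \emph{Math. Finance} \textbf{15}, 169--181.

\bibitem[Sato(1999)]{Sa}
Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.

\bibitem[Shiryaev(2002)]{Sh}
Shiryaev, A.~N. (2002). Quickest detection problems in the technical analysis of the financial data. In \emph{Mathematical Finance -- Bachelier Congress 2000}, 487--521. Springer.

\bibitem[Urusov(2005)]{Ur}
Urusov, M.~A. (2005). On a property of the moment at which Brownian motion attains its maximum and some optimal stopping problems. \emph{Theory Probab. Appl.} \textbf{49}, 169--176.

\end{thebibliography}

\end{document}
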